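\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\up}[1]{^{\langle #1\rangle}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\trop}{\operatorname{trop}}
\newcommand{\ngl}{\mathrm{negl}}

\begin{document}
\title{Stanley's $h$-Vector Conjecture for Matroids with Many Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stanley conjectured that the $h$-vector of every matroid is a pure $O$-sequence. We prove this for all matroids of rank $d\le(1-\varepsilon)n$ on $n$ elements in which a proportion at least $2\exp(-c\sqrt{d/\log n})$ of the $d$-subsets are bases, where $c=c(\varepsilon)>0$. No structural hypothesis is needed. More generally, we give a sufficient condition in terms of two evaluations of the Tutte polynomial. It follows that the conjecture holds for almost all linear codes, over any finite field and of any fixed rate, and for long codes of fixed rate and small Singleton defect. The proof combines deletion-contraction and the Hodge index theorem with a covering construction that realises the decreasing part of the $h$-vector exactly.
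\end{abstract}

\section{Introduction}

Let $M$ be a matroid of rank $d$ on $n\ge 2$ elements with Tutte polynomial $T_M(x,y)$. Its $h$-vector $(h_0,\dots,h_d)$ is defined by
\[
T_M(x,1)=h_0x^d+h_1x^{d-1}+\dots+h_d .
\]
An \emph{order ideal} is a finite set of monomials that is closed under taking divisors. It is \emph{pure} if its maximal elements all have the same degree. The sequence that counts the monomials of a (pure) order ideal by degree is a \emph{(pure) $O$-sequence}. Stanley \cite{Sta77} showed that the $h$-vector of a matroid is an $O$-sequence and conjectured that it is a pure one.

For cographic matroids, the conjecture follows from Merino's theorem on the critical polynomial of a graph \cite{Mer97,Mer01}. Manjunath \cite{Man19} lifted that theorem to a deletion-contraction short exact sequence of modules, and asked whether a version for matroids could lead to Stanley's conjecture. A general matroid comes with no analogue of the $G$-parking function ideal. We therefore use deletion-contraction only to prove inequalities, and then build an order ideal from the numbers $h_i$ alone. This proves the conjecture for a class of matroids that is defined by counting bases. We do not prove the conjecture in full.

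\subsection{Matroids with Many Bases}

\begin{theorem}{\rm\bf (Many Bases)}\label{dense_theo}
For every $\varepsilon\in(0,1)$ there is a $c>0$ with the following property. If $d\le(1-\varepsilon)n$ and $M$ has at least
\[
2\exp\big(-c\sqrt{d/\log n}\,\big)\binom nd
\]
bases, then the $h$-vector of $M$ is a pure $O$-sequence.
\end{theorem}

Theorem \ref{dense_theo} is a consequence of the following criterion, which is our main result.

\begin{theorem}{\rm\bf (Tutte Criterion for Purity)}\label{main_theo}
For every $\varepsilon\in(0,1)$ there is a $c>0$ with the following property. If
\[
T_M(0,1)\ge \exp(\varepsilon d)\qquad\text{and}\qquad T_M(1+\varepsilon,1)\le \exp\big(c\sqrt{d/\log n}\,\big)\,T_M(0,1),
\]
then the $h$-vector of $M$ is a pure $O$-sequence.
\end{theorem}

The proof needs exact control of the increasing part of the $h$-vector. Put $g_i=h_i-h_{i-1}$, with $g_0=1$.

\begin{theorem}{\rm\bf (The Increasing Part)}\label{diff_theo}
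Let $M$ be any matroid. If $g_j>0$, then $(g_0,\dots,g_j)$ is an $O$-sequence.
\end{theorem}

For the first half of the $h$-vector this is the $g$-theorem of Hausel and Sturmfels \cite{HS02} and of Swartz \cite{Swa03}. The general statement was proposed by H\`a, Stokes and Zanello \cite{HSZ13} as a step towards Stanley's conjecture, see also \cite{MNZ}. We give a proof in Section \ref{incr_sect}. It yields Stanley's conjecture when $h_{d-1}\le h_d$. The work in Theorem \ref{main_theo} lies in the case where the $h$-vector decreases.

\begin{example}
Let $M$ be the direct sum of the uniform matroid $U_{k,2k}$ and an arbitrary matroid $M'$ with at most $c'\sqrt{k/\log k}$ elements. If $c'$ is small and $k$ is large, then Theorem \ref{dense_theo} applies. So the hypothesis excludes no minor. If $M'$ is a direct sum of $r$ copies of $U_{1,2}$, then $T_{M'}(x,1)=(1+x)^r$ and $h_{d-j}\ge\binom rj h_d$. So the $h$-vector may fall from its maximum by a superpolynomial factor. \qed
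\end{example}

\subsection{Motivation and Applications}

Besides cographic matroids, Stanley's conjecture is known for cotransversal matroids \cite{Oh13}, paving matroids \cite{MNRV12}, positroids \cite{HLO}, truncations and matroids with $h_d\le5$ \cite{CKV14}, rank at most four \cite{HSZ13,KS15} and corank two \cite{DKK12}. Oh \cite{Oh26} gives a recent account, including several classes of graphs. These results either bound a parameter or use a specific structure of the matroid. The hypotheses of our theorems hold for typical matrices.

\begin{corollary}{\rm\bf (Almost All Linear Codes)}\label{codes_cor}
Fix $\varepsilon>0$ and let $\varepsilon n\le d\le(1-\varepsilon)n$. The column matroid of a uniformly random $d\times n$ matrix over $\mathbb F_q$ satisfies Stanley's conjecture with probability tending to one as $n\to\infty$, uniformly in $d$ and $q$.
\end{corollary}

\begin{corollary}{\rm\bf (Small Rank Defect)}\label{defect_cor}
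For every $\varepsilon\in(0,1)$ there is a $c>0$ with the following property. Let $d\le(1-\varepsilon)n$ and let $t\ge0$ be an integer with $t+1\le c\sqrt d/(\log n)^{3/2}$. If at least half of the $d$-subsets have rank at least $d-t$, then $M$ satisfies Stanley's conjecture. This holds, in particular, if every circuit has more than $d-t$ elements, or if every cocircuit has more than $n-d-t$ elements.
\end{corollary}

For $t=1$, the last two conditions define paving matroids and their duals. For the matroid of a linear code, the condition on cocircuits says that the Singleton defect is at most $t$.

\section{The Construction and Proof Sketch}\label{sketch_sect}

We use variables $x_0,x_1,x_2,\dots$ and suppress $x_0$. In degree $i$, a monomial $w$ in $x_1,x_2,\dots$ of degree $|w|\le i$ stands for $x_0^{i-|w|}w$. Let $P$ be a finite set of monomials in $x_1,x_2,\dots$ of degree at most $d$. The monomials $x_0^{d-|y|}y$ with $y\in P$ generate a pure order ideal, whose part of degree $i$ is
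\begin{equation}\label{layer_eq}
\Oo_i(P)=\{w:\ |w|\le i,\ \text{$w$ divides some $y\in P$ with } |y|-|w|\le d-i\}.
\end{equation}
We must find $P$ with $|\Oo_i(P)|=h_i$ for all $i$. If $P$ is itself an order ideal, then $\Oo_i(P)$ consists of its elements of degree at most $i$. This is the known construction for sequences whose first difference is an $O$-sequence \cite{BMMNZ12}, and it cannot produce a decrease. Our proof has three parts.

\begin{enumerate}
\item {\bf The increasing part:} Theorem \ref{diff_theo} follows by deletion-contraction once we find an element $e$ with $0<g_i(M/e)\le g_i(M)$. The first inequality comes from averaging. The second comes from the Hodge index theorem, applied to series extensions of $M$ at $e$.

\item {\bf Sharp covers:} Given an initial segment $I$ of monomials and a degree $i$ close to $d$, we construct a set of generators that produces all of $I$ in degree $i$ and only a small part of $I$ in higher degrees.

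\item {\bf Exact counts:} We choose nested segments $I_s\supseteq\dots\supseteq I_d$, one for each degree, and adjust $I_i$ one monomial at a time until the count in degree $i$ is $h_i$. Earlier covers leave residues in later degrees. There might be no room for these, since $h$ can grow almost as fast as Macaulay's theorem allows. Theorem \ref{diff_theo} shows that once some room has appeared, enough of it persists.
\end{enumerate}

\section{Preliminaries}

\subsection{Macaulay's Theorem}

Order the monomials in $x_1,x_2,\dots$ by declaring $u<v$ if the last variable in which they differ has the smaller exponent in $u$. A proper divisor of $w$ precedes $w$, and the immediate successor of $w$ is $x_1w$. Let $[a]_i$ be the set of the first $a$ monomials of degree $i$. The \emph{shadow} $\partial S$ of a set $S$ of monomials of degree $i$ is the set of their divisors of degree $i-1$.

Macaulay's theorem \cite[Section 4.2]{BH98} states that $\partial[a]_i$ is an initial segment, say of size $\partial_i(a)$, and that any $a$ monomials of degree $i$ have a shadow at least this large. Let $a\up i$ be the largest $b$ with $\partial_{i+1}(b)\le a$. A sequence $(1,a_1,a_2,\dots)$ of nonnegative integers is an $O$-sequence if and only if $a_{i+1}\le a_i\up i$ for all $i\ge1$. If $a=\sum_{t\le i}\binom{a_t}{t}$ is the Macaulay representation of $a$, then $a\up i=\sum_t\binom{a_t+1}{t+1}$. In particular $a\up i\ge a$. Using two disjoint sets of variables, we also get
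\begin{equation}\label{super_eq}
(a+b)\up i\ge a\up i+b\up i .
\end{equation}

\begin{lemma}\label{segment_lem}
Suppose that $|w|\le i$ and that exactly $q$ monomials of degree $i$ precede $w$. Then exactly $q\up i$ monomials of degree $i+1$ precede $w$.
\end{lemma}

\begin{proof}
Replacing $w$ by $x_1^{i-|w|}w$ changes neither count, so assume $|w|=i$. The monomials of degree $i+1$ that precede $w$ have their shadow in $[q]_i$. The next monomial of degree $i+1$ is $x_1w$, and its shadow contains $w\notin[q]_i$.
\end{proof}

The next lemma is of a standard type, compare \cite{BFS87,HSZ13}.

\begin{lemma}\label{two_lem}
For $a,b\ge0$ and $i\ge1$, we have $\partial_{i+1}(a+b)\le\max\{\partial_{i+1}(a)+\partial_i(b),\,b\}$.
\end{lemma}

\begin{proof}
Let $B=[b]_i$, and let $A$ consist of the first $a$ monomials of degree $i+1$ that do not involve $x_1$. We have $B=B_0\sqcup x_1\partial B$, where $B_0$ does not involve $x_1$. The sets $B_0$ and $\partial A$ are initial segments in the variables $x_2,x_3,\dots$, so one contains the other. The shadow of $A\sqcup x_1B$ is $\partial A\cup B$. Its size is $\max\{\partial_{i+1}(a),\,b-\partial_i(b)\}+\partial_i(b)$.
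\end{proof}

\subsection{The $h$-Vector of a Matroid}\label{h_subsect}

Write $h_M(t)=\sum_ih_it^i=\sum_I t^{|I|}(1-t)^{d-|I|}$, where $I$ runs over the independent sets. This polynomial is unchanged by deleting loops and coloops. For every other element $e$ we have $h_M=h_{M\setminus e}+t\,h_{M/e}$. For a non-loop $e$, the polynomial $h_M-h_{M/e}$ has nonnegative coefficients, because the face ring of the star of $e$ is a Cohen--Macaulay quotient, of the same dimension, of the face ring of $M$. The $h$-vector has no internal zeros and is log-concave \cite{ADH23,BST23}. In particular, the indices $i$ with $g_i>0$ form an interval starting at zero.

Suppose that $M$ has no coloops. Chari's PS-ear decomposition \cite{Cha97} shows that $T_M(x,1)$ is a sum of $h_d$ polynomials, each of which is a product (possibly empty) of factors $1+x+\dots+x^a$ with $a\ge1$.

\begin{lemma}\label{chari_lem}
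Suppose that $M$ has no coloops and has $\tau$ bases. Then $T_M(x,1)\le h_d\,(\tau/h_d)^{2x}$ for $0\le x\le1/2$.
\end{lemma}

\begin{proof}
Let $f$ be one of Chari's products, with $r$ factors. Since $1-x\ge4^{-x}$, we have $f(x)\le(1-x)^{-r}\le(2^r)^{2x}\le f(1)^{2x}$. The mean of the $h_d$ numbers $f(1)$ is $\tau/h_d$. Now apply Jensen's inequality.
\end{proof}

\subsection{The Hodge Index Theorem}

Let $N$ be a loopless matroid on $E$ and put $V=\mathbb R^E/\mathbb R(1,\dots,1)$. The tropical linear space $\trop(N)\subseteq V$ consists of the $w$ for which $\min_{e\in C}w_e$ is attained at least twice on every circuit $C$. Let $\Sigma_N=\trop(N)\times V$, with all weights equal to one, and let $D$ be its dimension. Convex, rational, piecewise linear functions $\varphi_1,\dots,\varphi_D$ on $V\times V$ have a multilinear degree $\deg_N(\varphi_1\cdots\varphi_D)$. It is the degree of the stable intersection of $\Sigma_N$ with their tropical hypersurfaces \cite[Section 3.6]{MS15}.

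\begin{theorem}\label{hodge_theo}
Fix such functions $\varphi_3,\dots,\varphi_D$. On the span of any finitely many such functions, the form $(\varphi,\psi)\mapsto\deg_N(\varphi\psi\varphi_3\cdots\varphi_D)$ has at most one positive eigenvalue.
\end{theorem}

This is the Hodge--Riemann relation in degree one for fans supported on a product of Bergman fans. It is due to Adiprasito, Huh and Katz \cite{AHK18} and Ardila, Denham and Huh \cite[Theorem 1.6]{ADH23}, see also \cite[Section 9]{BEST23}.

\section{The Increasing Part}\label{incr_sect}

In this section, we prove Theorem \ref{diff_theo}.

\subsection{The $h$-Numbers as Degrees}

Use coordinates $(w,z)$ on $V\times V$. Fix $e\in E$ and put
\[
\alpha=z_e-\min_f z_f,\qquad \xi=w_e+z_e-\min_f(w_f+z_f).
\]
The following lemma is a version of formulas in \cite{BST23,BEST23}. We include a direct proof.

\begin{lemma}\label{degree_lem}
Let $M$ have no coloops, and let $N$ be its dual, of rank $k=n-d$. Then $\deg_N(\xi^{k-1+i}\alpha^{n-1-i})=h_i$ for $0\le i\le n-1$.
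\end{lemma}

\begin{proof}
The cycle $\alpha^{n-1-i}$ is the locus where $\min z$ is attained at least $n-i$ times. The cycle $\xi^{k-1+i}$ is the locus where $\min(w+z)$ is attained at least $k+i$ times. Both have weight one. Translate the second by replacing $w+z$ with $w+z-c$ for a generic $c\in\mathbb R^E$. The intersection points are then transversal and interior to maximal cones.

At such a point, normalise so that $\min z=\min(w+z-c)=0$. Let $I=\{f:z_f>0\}$ and $U=\{f:w_f+z_f=c_f\}$, so that $|I|=i$ and $|U|=k+i$. The level sets of $w$ are the $k$ successive differences of a maximal flag of flats of $N$. Transversality says that $I\subseteq U$ and that $B=U\setminus I$ meets each level set once. The multiplicity is then one, and $B$ is a basis of $N$. We have $w=c$ on $B$. For $f\notin B$, the value $w_f$ is the minimum of $c$ over the other elements of the fundamental circuit of $f$, and $f\in I$ exactly when $w_f<c_f$.

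Conversely, each basis $B$ determines $w$ by these rules, and then $z=\max(c-w,0)$. So the degree counts the bases of $N$ with exactly $i$ externally passive elements in the order given by $c$. This is the coefficient of $y^{d-i}$ in $T_N(1,y)=T_M(y,1)$.
\end{proof}

\subsection{Contractions}

\begin{proposition}\label{cap_prop}
If $i\ge1$ and $g_{i+1}\ge g_i>0$, then $g_i(M/e)\le g_i(M)$ for every non-loop $e$.
\end{proposition}

\begin{proof}
We may assume that $M$ has no coloops. Put $\rho=h_M-h_{M/e}$. We must show that its coefficients satisfy $\rho_i\ge\rho_{i-1}$. By deletion-contraction, adding one element in series with $e$ changes $h_M$ to $h_M+t\rho$. Adding two such elements changes it to $h_M+t\rho+t^2\rho$.

Add loops $f_1,\dots,f_\ell$ to $M$, where $\ell\ge2$, and let $N$ be the dual of the result. Consider the form
\[
Q(\varphi,\psi)=\deg_N\big(\varphi\psi\,\xi^{n-d+\ell+i-2}\alpha^{n+\ell-i-2}\big)
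\]
and the convex functions $y_j=\max(w_e,w_{f_j})-w_e$. The tropical hypersurface of $y_j$ is the hyperplane $w_{f_j}=w_e$, so $Q(y_j,y_j)=0$. The coordinate $w_{f_j}$ is unconstrained on $\trop(N)$. Hence, cutting with this hyperplane gives, with weight one, the tropical linear space of the matroid in which $f_j$ is parallel to $e$. In the dual of that matroid, $f_j$ is in series with $e$. Lemma \ref{degree_lem} now gives, for $j\ne j'$,
\begin{gather*}
Q(\xi,\xi)=h_{i+1},\qquad Q(\xi,\alpha)=h_i,\qquad Q(\alpha,\alpha)=h_{i-1},\\
Q(y_j,\xi)=h_{i+1}+\rho_i,\qquad Q(y_j,\alpha)=h_i+\rho_{i-1},\qquad Q(y_j,y_{j'})=h_{i+1}+\rho_i+\rho_{i-1}.
\end{gather*}
As $\ell\to\infty$, the matrix of $Q$ on the three vectors $\alpha$, $\xi-\alpha$ and $\frac1\ell\sum_jy_j-\xi$ tends to
\[
\begin{pmatrix}
h_{i-1}&g_i&\rho_{i-1}\\
g_i&g_{i+1}-g_i&\rho_i-\rho_{i-1}\\
\rho_{i-1}&\rho_i-\rho_{i-1}&\rho_{i-1}-\rho_i
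\end{pmatrix}.
\]
By Theorem \ref{hodge_theo}, this matrix has at most one positive eigenvalue. The vector $(0,\rho_{i-1},-g_i)$ is orthogonal to $(1,0,0)$, whose square $h_{i-1}$ is positive. Therefore
\[
\rho_{i-1}^2(g_{i+1}-g_i)+(2\rho_{i-1}g_i+g_i^2)(\rho_{i-1}-\rho_i)\le0 .
\]
Since $\rho_{i-1}\ge0$ and $g_{i+1}\ge g_i>0$, we conclude that $\rho_{i-1}\le\rho_i$.
\end{proof}

\subsection{Deletion-Contraction}

{\bf Proof of Theorem \ref{diff_theo}:} We show by induction on $n$ that $g_{i+1}>0$ implies $\partial_{i+1}(g_{i+1})\le g_i$. This is clear if $i=0$ or $g_{i+1}\le g_i$. So assume that $i\ge1$, that $g_{i+1}>g_i>0$, and that $M$ has no loops or coloops.

The formula for $h_M$ in terms of independent sets gives the familiar identity $\sum_eh_{M/e}=d\,h_M+(1-t)h_M'$. Multiplying by $1-t$ and comparing coefficients, we obtain
\[
\sum_e g_i(M/e)=(i+1)g_{i+1}+(d+1-i)g_i>0 .
\]
Choose $e$ with $b:=g_i(M/e)>0$. By Proposition \ref{cap_prop}, $b\le g_i$. Hence $a:=g_{i+1}(M\setminus e)=g_{i+1}-b$ is positive. By induction,
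\[
\partial_{i+1}(a)+\partial_i(b)\le g_i(M\setminus e)+g_{i-1}(M/e)=g_i .
\]
Lemma \ref{two_lem} now gives $\partial_{i+1}(a+b)\le g_i$. \qed

\section{The Pure Order Ideal}\label{pure_sect}

In this section, we prove Theorem \ref{main_theo}. Put $\mu=h_d$. Since $\mu>0$, the matroid has no coloops. If $h_{d-1}\le h_d$, then $h$ is nondecreasing. By Theorem \ref{diff_theo} there is an order ideal $P$ with $g_i$ monomials of degree $i$, and $|\Oo_i(P)|=h_i$ for all $i$. So we assume from now on that $h_{d-1}>h_d$.

\subsection{Parameters and Fibres}

Put
\[
L=\log\frac{T_M(1+\varepsilon,1)}{\mu},\qquad J=\Big\lceil\frac{L+3}{\log(1+\varepsilon)}\Big\rceil .
\]
All implied constants below depend only on $\varepsilon$, and $o(\cdot)$ refers to the limit $c\to0$. We have $\log2\le L\le J$ and $J=O(L)$. Therefore
\begin{equation}\label{param_eq}
J^2\log n=o(d),\qquad \sum_ih_i\le e^L\mu,\qquad h_{d-J}\le\mu/20 .
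\end{equation}
A quantity is \emph{negligible}, written $\ngl$, if it is at most $\mu e^{-\Omega(d)}$. A negligible quantity remains so after multiplication by $n^{O(J)}$. In particular, it is much smaller than any quantity that is at least $\mu n^{-O(J)}$.

\begin{lemma}\label{ratio_lem}
For $1\le t\le J$, we have $h_{d-t}/h_{d-t+1}\le6J/t$.
\end{lemma}

\begin{proof}
Take $x=t/(2J)$ in Lemma \ref{chari_lem}. This gives $h_{d-t}\le x^{-t}\mu e^{2xL}\le\mu(6J/t)^t$. By log-concavity, $(h_{d-t}/h_{d-t+1})^t\le h_{d-t}/\mu$.
\end{proof}

Let $X$ be the least integer with $\binom{X+d-J}{d-J}>e^L\mu$. Since $e^{\varepsilon d}\le e^L\mu\le n^{2d}$, we have $X=\Omega(d)$ and $X\le n^{O(1)}$. Let $W$ be the set of monomials in $x_1,\dots,x_X$ of degree at most $d$. By the minimality of $X$,
\[
|W|=\binom{X+d}d\le(X+d)^{J+1}e^L\mu\le n^{O(J)}\mu .
\]
Put $m=\lfloor X/2\rfloor$ and $\sigma=m/d$, so that $\sigma=\Omega(1)$. Write each $w\in W$ as $uv$, where $u$ involves only $x_{m+1},\dots,x_X$ and $v$ involves only $x_1,\dots,x_m$. We call $u$ the \emph{address} of $w$. The elements of $W$ with a given address form a \emph{fibre}. Each fibre is an interval of $W$.

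\begin{lemma}\label{fibre_lem}
The number $\binom{m+d}d$, and hence the size of each fibre, is negligible. There is a $\theta=\theta(\varepsilon)>0$ such that the fibres whose address has degree more than $(1-2\theta)d$ have negligible total size.
\end{lemma}

\begin{proof}
We have $\binom{m+d}d/|W|\le\big(\frac{m+d}{X+d}\big)^d=e^{-\Omega(d)}$. The number of $w\in W$ whose address has degree $d-a$ is $n_a=\binom{m+a}a\binom{X-m-1+d-a}{d-a}$. For $a\le d/2$,
\[
\frac{n_{a+1}}{n_a}=\frac{m+a+1}{a+1}\cdot\frac{d-a}{X-m-1+d-a}\ge\frac{m}{X+d}\cdot\frac{d}{2(a+1)} .
\]
If $\theta$ is small enough, this is at least $2$ for $a\le4\theta d$. Hence $\sum_{a<2\theta d}n_a\le d\,2^{-\theta d}|W|$.
\end{proof}

\begin{lemma}\label{growth_lem}
If $1\le i<d$ and $y\ge\mu n^{-O(J)}$ is an integer, then $y\up i\ge\sigma y/2$.
\end{lemma}

\begin{proof}
In the Macaulay representation of $y$, the terms $\binom{a_t}t$ with $a_t-t<m$ add up to at most $d\binom{m+d}d\le y/2$. In passing to $y\up i$, each other term is multiplied by $(a_t+1)/(t+1)\ge m/d$.
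\end{proof}

\subsection{Sharp Covers}

Let $Z$ be a set of monomials in $x_1,\dots,x_m$. A monomial $v$ in these variables is \emph{within $l$ of $Z$} if $vv'\in Z$ for some $v'$ with $|v'|\le l$. Put $F_l=\binom{m+l}l$ and $\Lambda=2+\log F_J=O(J\log n)$. The next lemma uses the method of random covering with alteration, which goes back to Rogers \cite{Rog57}.

\begin{lemma}\label{net_lem}
For $1\le j\le J$ there is a set $Z_j$ of monomials in $x_1,\dots,x_m$ with the following properties.
\begin{enumerate}
\item Every monomial in $x_1,\dots,x_m$ is within $j$ of $Z_j$.
\item Let $0\le l<j$ and $\theta d\le a\le d$. Among the monomials in $x_1,\dots,x_m$ of degree at most $a$, the proportion that are within $l$ of $Z_j$ is at most $\Lambda F_l/F_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Form a set $Y$ by including each monomial independently with probability $(\log F_j)/F_j$. Let $Z_j$ consist of $Y$ and all monomials that are not within $j$ of $Y$. The first property holds. Each monomial lies in $Z_j$ with probability at most $(1+\log F_j)/F_j$, so the proportion in the second property has mean at most $(\Lambda-1)F_l/F_j$.

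Whether $v$ is within $l$ of $Z_j$ depends only on which of the monomials $vv'$ with $|v'|\le2j$ lie in $Y$. So each of these events is correlated with at most $F_{2j}^2$ of them. By Chebyshev's inequality, the proportion exceeds its mean by more than $1/F_j$ with probability at most
\[
F_j^2F_{2j}^2\Big/\binom{m+a}a\le n^{O(J)}e^{-\Omega(d)} .
\]
A union bound over $l$ and $a$ completes the proof.
\end{proof}

Let $Z_0$ be the set of all monomials in $x_1,\dots,x_m$. For a set $S$ of monomials, let $S^{\le i}$ and $S^{=i}$ be its elements of degree at most $i$ and exactly $i$. A \emph{segment} is a set $I=I(w)=\{w'\in W:w'<w\}$ with $w\in W$. It is closed under taking divisors.

For $d-J\le i\le d$, the \emph{cover} $\cov_i(I)$ consists of the following elements of $I$:
\begin{itemize}
\item the monomials $uv\in W$ whose address $u$ precedes the address of $w$ and for which $v\in Z_{d-i}$;
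\item the monomials of $I^{\le i}$ in the fibre of $w$.
\end{itemize}
By (\ref{layer_eq}) and the first property in Lemma \ref{net_lem},
\begin{equation}\label{cover_eq}
\Oo_j(\cov_i(I))\subseteq I^{\le j}\ \text{ for all $j$, with equality for $j\le i$.}
\end{equation}

\subsection{The First Segment}

Let $\nu$ be the last index with $g_\nu>0$. By (\ref{param_eq}) we have $d-J<\nu<d$, and $g_{j_0}\ge\mu/(2J)$ for some $j_0$ with $d-J<j_0\le\nu$. Put $\Delta=\mu(d+1)^{-J-2}$. Let $s$ be the first index in $[d-J,\nu]$ with
\begin{equation}\label{start_eq}
g_s\up s-g_{s+1}>\Delta .
\end{equation}
At an index $i$ where this inequality fails, $g_{i+1}\ge g_i-\Delta$. So $s$ exists, since otherwise $g_{\nu+1}\ge g_{j_0}-J\Delta>0$. If $j_0\le s$, then $g_s\ge g_{j_0}-J\Delta$. If $j_0>s$, then $g_s\ge n^{-J}g_{j_0}$, because $(g_0,\dots,g_\nu)$ is an $O$-sequence with $g_1\le n$. In both cases
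\begin{equation}\label{gs_eq}
g_s\ge\mu n^{-O(J)} .
\end{equation}

By Theorem \ref{diff_theo}, the set $G=[g_0]_0\cup\dots\cup[g_s]_s$ is an order ideal. Let $K$ be the set of divisors of those maximal elements of $G$ that have degree less than $s$.

\begin{lemma}\label{K_lem}
We have $|K|\le\mu/10$.
\end{lemma}

\begin{proof}
At most $h_{d-J}\le\mu/20$ elements of $K$ have degree less than $d-J$. Let $y$ be a maximal element of $G$ of degree $j$, where $d-J\le j<s$. By Lemma \ref{segment_lem}, $x_1y$ lies in $[g_j\up j]_{j+1}$, and it does not lie in $[g_{j+1}]_{j+1}$. By the choice of $s$, there are at most $\Delta$ such $y$ for each $j$. Each has at most $(d+1)^J$ divisors of degree at least $d-J$. Finally, $J\Delta(d+1)^J\le\mu/20$.
\end{proof}

Since $|G|=h_s<|W^{\le s}|$, the first monomial of degree $s$ outside $G$ lies in $W$. Remove all factors $x_1$ from it, call the result $w_s$, and put $I_s=I(w_s)$. If $w<w_s$, then $x_1w<w_s$. So $I_s^{=s}=G^{=s}$, and $I_s^{\le s}$ is the set of divisors of $G^{=s}$. Hence
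\begin{equation}\label{base_eq}
I_s^{\le s}\cup K=G .
\end{equation}

\subsection{The Residues}

We will choose monomials $w_s\ge w_{s+1}\ge\dots\ge w_d$ in $W$ with $|w_i|\le i$. Put
\[
I_i=I(w_i),\qquad P_i=K\cup\cov_s(I_s)\cup\dots\cup\cov_i(I_i).
\]
We say that the choices are \emph{exact up to $i$} if $|\Oo_j(P_i)|=h_j$ for all $j\le i$. By (\ref{cover_eq}) and (\ref{base_eq}), they are exact up to $s$. Exactness up to $d$ proves Theorem \ref{main_theo}. Define
\[
q_i=|I_i^{=i}|,\qquad p_i=|I_i^{=i}\setminus I_{i+1}|,\qquad r_i=|\Oo_i(P_i)\setminus(I_i\cup K)| .
\]
The number $r_i$ is the residue left in degree $i$ by earlier covers. We have $r_s=0$ and $q_s=g_s$. If the choices are exact up to $i$, then
\begin{equation}\label{count_eq}
h_i=|I_i^{\le i}\cup K|+r_i .
\end{equation}

\begin{proposition}\label{res_prop}
There are a constant $A\ge1$ and a number $\eta$ with $1/d\le\eta=o(1)$ such that the following hold. Suppose that the choices are exact up to $i$, where $s\le i<d$, and let $w_{i+1}\le w_i$ be arbitrary. Then
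\begin{enumerate}
\item[(a)] $|I_i^{\le i}|\le Aq_i+\ngl$ and $|I_i^{\le i+1}\setminus I_{i+1}|\le A\sigma p_i+\ngl$;
\item[(b)] $r_{i+1}\le\sum_{b=s}^{i}\eta^{\,i+1-b}p_b+\ngl$;
\item[(c)] $|\Oo_{i+1}(P_i)\setminus K|=o(h_{i+1}-|K|)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Call a fibre \emph{regular} if its address has degree at most $(1-2\theta)d$ and it contains none of $w_s,\dots,w_{i+1}$. By Lemma \ref{fibre_lem}, the other fibres have negligible total size. Each element of $P_i$ contributes at most $(d+1)^J$ elements to $\Oo_{i+1}(P_i)$. So the elements of the second kind in the covers make a negligible contribution, and we ignore them.

A regular fibre $\Phi$ lies entirely inside or entirely outside each $I_b$. Let $u$ be its address, let $d-J\le j\le d$, and put $a=j-|u|\ge\theta d$. Then $|\Phi^{\le j}|=\binom{m+a}a$. Hence
\begin{equation}\label{fib_eq}
|\Phi^{\le j}|=\frac{m+a}m\,|\Phi^{=j}|\le A_0|\Phi^{=j}|,\qquad |\Phi^{\le j+1}|\le\frac{m+a+1}{a+1}\,|\Phi^{\le j}|\le A_0\sigma|\Phi^{\le j}|
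\end{equation}
for a constant $A_0\ge1$. This proves (a) with $A=A_0^2$.

Let $s\le b\le i$. If the cover of $I_b$ contributes $uv\in\Phi$ to $\Oo_{i+1}(P_i)$, then $\Phi\subseteq I_b$ and $v$ is within $d-i-1$ of $Z_{d-b}$. Note that $F_{t-1}/F_t\le t/m$. By Lemma \ref{net_lem} and (\ref{fib_eq}), the number of such elements of $\Phi$ is at most
\begin{equation}\label{key_eq}
\Lambda\,|\Phi^{\le i+1}|\prod_{t=d-i}^{d-b}\frac tm\ \le\ A_0\Lambda\,|\Phi^{=b}|\prod_{t=d-i}^{d-b}\frac{A_0t}d .
\end{equation}

For (b), let $\Phi\subseteq I_{b'}\setminus I_{b'+1}$. Sum (\ref{key_eq}) over $b\le b'$, using $|\Phi^{=b}|\le|\Phi^{=b'}|$ and $t\le J$. The sum is at most $\eta^{\,i+1-b'}|\Phi^{=b'}|$, where $\eta=2A_0^2\Lambda J/d$. By (\ref{param_eq}), $\eta=o(1)$. Summing over $\Phi$ and $b'$ gives (b).

For (c), put $H=h_{i+1}-|K|$. Unimodality gives $h_{i+1}\ge\min(h_s,\mu)$, and we have $|K|\le\min(h_{s-1},\mu/10)$. So $H\ge\min(g_s,\mu/2)\ge\mu n^{-O(J)}$ by (\ref{gs_eq}). We claim that
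\[
q_b\le2H\prod_{t=d-i}^{d-b}\frac{6J}t\qquad(s\le b\le i).
\]
The elements of $K$ have degree less than $s$, so $q_b\le h_b-|K|$. This proves the claim if $h_b\le h_{i+1}$. Otherwise unimodality gives $h_{i+1}\ge\mu$, so $h_{i+1}\le2H$, and the claim follows from Lemma \ref{ratio_lem}. Summing (\ref{key_eq}) over $\Phi\subseteq I_b$ and over $b$, we get
\[
|\Oo_{i+1}(P_i)\setminus K|\le2A_0\Lambda H\sum_{l\ge1}(6A_0J/d)^l+\ngl=o(H).\qedhere
\]
\end{proof}

\subsection{Exactness}

Put $z_i=q_i\up i-g_{i+1}$.

\begin{lemma}\label{step_lem}
If the choices are exact up to $i<d$ and $z_i\ge r_i$, then $w_{i+1}$ can be chosen so that they are exact up to $i+1$.
\end{lemma}

\begin{proof}
By (\ref{cover_eq}), any choice of $w_{i+1}\le w_i$ leaves the layers of degree at most $i$ unchanged, and
\[
\Oo_{i+1}(P_{i+1})=\Oo_{i+1}(P_i)\cup I_{i+1}^{\le i+1}.
\]
Let $w_{i+1}$ run from $1$ to $w_i$ through the monomials of degree at most $i+1$. The size of this set grows in steps of at most one. At the start $I_{i+1}$ is empty, and the size is at most $h_{i+1}$ by Proposition \ref{res_prop}(c). At the end $I_{i+1}=I_i$. By Lemma \ref{segment_lem} and (\ref{count_eq}), the size is then at least
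\[
|I_i^{\le i}\cup K|+q_i\up i=h_{i+1}+z_i-r_i\ge h_{i+1}.\qedhere
\]
\end{proof}

{\bf Proof of Theorem \ref{main_theo}:} It remains to verify $z_i\ge r_i$ at every step.

{\bf Case I: $s\le i<\nu$.} Put $\kappa=1/(8A)$, and set formally $p_{s-1}=\Delta/\sigma$. We prove by induction on $i$ that
\begin{equation}\label{ind_eq}
z_i\ge\sigma p_{i-1}/4,\qquad r_i\le3\eta\,p_{i-1},\qquad p_b\ge\kappa\,p_{b-1}\quad(s\le b<i).
\end{equation}
For $i=s$, this follows from (\ref{start_eq}). Suppose that (\ref{ind_eq}) holds for $i$. Then $p_{i-1}\ge\kappa^J\Delta/\sigma\ge\mu n^{-O(J)}$. Since $\sigma=\Omega(1)$ and $\eta=o(1)$, we have $z_i\ge r_i$, so Lemma \ref{step_lem} provides $w_{i+1}$. Comparing (\ref{count_eq}) in degrees $i$ and $i+1$, we obtain
\begin{equation}\label{balance_eq}
q_{i+1}-g_{i+1}=|I_i^{\le i}\setminus(I_{i+1}\cup K)|+r_i-r_{i+1}.
\end{equation}
Add $q_i\up i-q_{i+1}=|I_i^{=i+1}\setminus I_{i+1}|$ to both sides. By Proposition \ref{res_prop}(a),
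\[
\sigma p_{i-1}/4\le z_i\le|I_i^{\le i+1}\setminus I_{i+1}|+r_i\le A\sigma p_i+3\eta\,p_{i-1}+\ngl .
\]
Hence $p_i\ge\kappa\,p_{i-1}$. Since $\eta\le\kappa/2$, Proposition \ref{res_prop}(b) now gives $r_{i+1}\le2\eta\,p_i+\ngl\le3\eta\,p_i$.

The set $K$ has no element of degree $i$, so (\ref{balance_eq}) gives $q_{i+1}-g_{i+1}\ge p_i-r_{i+1}\ge p_i/2$. By Theorem \ref{diff_theo}, $g_{i+2}\le g_{i+1}\up{i+1}$. Combining this with (\ref{super_eq}) and Lemma \ref{growth_lem}, we get
\[
z_{i+1}\ge q_{i+1}\up{i+1}-g_{i+1}\up{i+1}\ge(q_{i+1}-g_{i+1})\up{i+1}\ge\sigma p_i/4 .
\]
So (\ref{ind_eq}) holds for $i+1$.

{\bf Case II: $\nu\le i<d$.} Here $g_{i+1}\le0$ and $h_i\ge\mu$. We have $r_i=o(h_i)$, by Proposition \ref{res_prop}(c) if $i>s$ and trivially if $i=s$. By Lemma \ref{K_lem} and (\ref{count_eq}), $|I_i^{\le i}|\ge h_i/2$. Proposition \ref{res_prop}(a) then gives $q_i\ge h_i/(3A)$. Hence $z_i\ge q_i\ge r_i$.

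Thus the choices can be made exact up to $d$. The pure order ideal defined by $P_d$ has $h_i$ monomials of degree $i$ for every $i$. \qed

\begin{remark}
The square root in Theorem \ref{main_theo} comes from the requirement $\Lambda J=o(d)$. A set $Z_j$ that leaves no monomial uncovered is denser than the volume bound by a factor of up to $\Lambda$, and we need this factor to be recovered within a single degree. \qed
\end{remark}

\section{Applications}

\subsection{Many Bases}

{\bf Proof of Theorem \ref{dense_theo}:} Let $M$ have $\tau=e^{-D}\binom nd$ bases, so that $D+\log2\le c\sqrt{d/\log n}$. We use the inequality $\binom{n-j}{d-j}\le(1-\varepsilon)^j\binom nd$. It shows that $M$ has at most $D/\varepsilon\le d/2$ coloops. Deleting them preserves $h_M(t)$ and the condition $d\le(1-\varepsilon)n$, and does not increase $D$. After replacing $c$ by $2c$, we may assume that $M$ has no coloops.

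Since $h$ is an $O$-sequence with $h_1\le n-d$, we have $h_{d-j}\le\binom{n-j}{d-j}$. Hence
\[
T_M(1+\varepsilon,1)\le\binom nd\sum_{j\ge0}(1-\varepsilon^2)^j=\varepsilon^{-2}e^D\tau .
\]
By Lemma \ref{chari_lem}, $T_M(1/4,1)\le\tau(\tau/h_d)^{-1/2}$. Define $\beta\in(0,1)$ by $4^{-\beta}(1+\varepsilon)^{1-\beta}=1$. H\"older's inequality gives
\[
\tau\le T_M(1/4,1)^\beta\,T_M(1+\varepsilon,1)^{1-\beta},
\]
and so $(\tau/h_d)^{\beta/2}\le\varepsilon^{-2}e^D$. Therefore $T_M(1+\varepsilon,1)\le e^{O(D+1)}h_d$. For small $c$ we also have
\[
h_d\ge e^{-O(D+1)}(n/d)^d\ge e^{\varepsilon d/2}.
\]
Now apply Theorem \ref{main_theo} with $\varepsilon/2$ in place of $\varepsilon$. \qed

\subsection{Rank Defect and Linear Codes}

{\bf Proof of Corollary \ref{defect_cor}:} A $d$-subset of rank at least $d-t$ differs from some basis in at most $2t$ elements. Each basis is this close to at most $(n+1)^{2t}$ sets. So $M$ has at least $\frac12(n+1)^{-2t}\binom nd$ bases, and Theorem \ref{dense_theo} applies. If every circuit has more than $d-t$ elements, then every $(d-t)$-subset is independent. If every cocircuit has more than $n-d-t$ elements, then every $(d+t)$-subset is spanning. In both cases every $d$-subset has rank at least $d-t$. \qed

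\medskip
\noindent{\bf Proof of Corollary \ref{codes_cor}:} The kernel of a uniformly random $d\times d$ matrix over $\mathbb F_q$ has expected size less than $2$. So its dimension exceeds $t$ with probability at most $2^{-t}$. Take $t=\lceil\log_2n\rceil$. By Markov's inequality, with probability at least $1-2/n$, at least half of the $d$-subsets of columns have rank at least $d-t$. The whole matrix has rank $d$ with probability at least $1-2^{d-n}$. For large $n$, Corollary \ref{defect_cor} applies when both events occur. \qed

\end{document}
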